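# Schubert structure constants and Padé approximation in unipotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every three-point Gromov–Witten invariant of a complete flag variety is the number of solutions of a Padé approximation problem in a maximal unipotent subgroup. The statement holds in all Lie types. In type C we solve the pole conditions explicitly. Each structure constant of the Billey–Haiman polynomials then becomes the number of solutions, up to relabeling, of a system of moment equations with Cauchy kernels. This is an enumerative formula, not a positive combinatorial rule, and the problem of finding such a rule remains open.

## 1. Introduction

The Schubert polynomials $\mathfrak C_w$ of Billey–Haiman [BH] represent the Schubert classes of symplectic flag varieties. Their double versions are due to Ikeda–Mihalcea–Naruse [IMN]. For vexillary $w$ they are Pfaffians by Anderson–Fulton [AF], and sums over flagged marked shifted tableaux by Matsumura [M]. Tamvakis [T] gave tableau formulas for skew elements. These results describe one polynomial at a time. The central problem of the subject concerns the constants in
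$$\mathfrak C_u\,\mathfrak C_v=\sum_w c_{u,v}^w\,\mathfrak C_w .$$
Positive rules are known for products of Schur $Q$-functions [St] and for products of Pieri type [BS, BKT].

In type A there has been decisive recent progress. Spink–Tewari [ST] and Lam [L] found nonnegative formulas. Hodges–Yin [HY] proved that the structure constants lie in $\#\mathrm P$. They write a Schubert problem as a system of equations in a triangular group, and count its solutions by their valuations.

The goal behind this paper was the corresponding theorem in types B, C and D. **We do not reach that goal.** We prove a considerably weaker result, which gives a system of equations in a unipotent group for every Lie type and every quantum degree. We do not know how to count its solutions combinatorially.

We now state the results. Let $G$ be a simply connected complex semisimple group with opposite Borel subgroups $B=TU$ and $B^-$, and Weyl group $W$. Put $N=\dim U$ and $X=G/B^-$. Let $\sigma_w$ be the Schubert class of codimension $\ell(w)$, and set
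$$H_w=U\cap w^{-1}Bw .$$
This is a subgroup of codimension $\ell(w)$ in $U$. For $d=\sum d_i\alpha_i^\vee$ in the coroot lattice we write $|d|=\sum d_i$.

Let $z$ be the coordinate on $\mathbb P^1$, and put $t=1/z$ and $\mathcal O=\mathbb C[[t]]$. For a regular dominant element $\lambda$ of the coroot lattice, define
$$U_1=\ker\bigl(U(\mathcal O)\to U\bigr),\qquad U_\lambda=t^\lambda U(\mathcal O)t^{-\lambda}\subset U_1 .$$
A rational function $u\in U(\mathbb C(z))$ *approximates* $f\in U_1$ to order $\lambda$ if its expansion at $\infty$ lies in $fU_\lambda$. Its *degree* is the degree of the curve $z\mapsto u(z)B^-$ in $X$. For $G=SL_2$ these are the usual notions of Padé approximation. Fix distinct points $p_1,p_2,p_3\in\mathbb C$.

**Theorem A** (Theorem 4.2). *Let $w_1,w_2,w_3\in W$ and let $d$ be an effective degree with $\sum_j\ell(w_j)=N+2|d|$. Suppose that $\langle\alpha_i,\lambda\rangle\ge3$ for all simple roots $\alpha_i$. Choose $fU_\lambda$ and $a_1,a_2,a_3\in U$ general. Then the Gromov–Witten invariant $\langle\sigma_{w_1},\sigma_{w_2},\sigma_{w_3}\rangle_d$ is the number of $u\in U(\mathbb C(z))$ of degree $d+\lambda$ that approximate $f$ to order $\lambda$ and satisfy*
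$$u(p_j)\in a_jH_{w_j}\qquad(j=1,2,3).$$

Each Schubert condition has become a coset condition in $U$. Translates by $U$ alone are not in general position in $X$. The point of the proof is that the coefficients of $f$ supply the missing generality.

Now let $G=Sp_{2n}$ and $m=d+\lambda=\sum m_i\alpha_i^\vee$. Take an index set $I$ with $m_i$ elements of *color* $i$, for $1\le i\le n$, and variables $x_j,y_j$ for $j\in I$. For $1\le r<2n$ put $\kappa(r)=\min(r,2n-r)$. Put $\varepsilon_r=1$ if $r\le n$ and $\varepsilon_r=-1$ otherwise. Let $M(z)$ be the upper unitriangular $2n\times 2n$ matrix with entries
$$M_{ab}(z)=\varepsilon_a\cdots\varepsilon_{b-1}\sum
\frac{y_{j_a}y_{j_{a+1}}\cdots y_{j_{b-1}}}{(x_{j_{a+1}}-x_{j_a})\cdots(x_{j_{b-1}}-x_{j_{b-2}})\,(z-x_{j_{b-1}})}\qquad(a<b).\tag{1.1}$$
The sum runs over all sequences in which $j_r$ has color $\kappa(r)$.

**Theorem B** (Theorem 5.1). *If the $x_j$ are distinct and the $y_j$ are nonzero, then $M(z)$ lies in $U(\mathbb C(z))$ and has degree $m$. A general element of $U(\mathbb C(z))$ of degree $m$ with value $1$ at $\infty$ has this form. The pairs $(x_j,y_j)$ are unique up to permutations preserving colors.*

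Regard signed permutations as elements of $S_{2n}$, with $s_0=(n,n+1)$. Put $\lambda_a=3(n-a)+2$ and $\lambda_{2n+1-a}=-\lambda_a$ for $a\le n$. Put $m_i=\lambda_1+\dots+\lambda_i$.

**Theorem C** (Theorem 5.2). *Let $u,v,w$ be signed permutations of rank $n$ with $\ell(u)+\ell(v)=\ell(w)$, and put $(w_1,w_2,w_3)=(u,v,w_0w)$. For general $f$ and $a_j$, the number $m_1!\cdots m_n!\,c_{u,v}^w$ counts the solutions $(x,y)$ of*
$$\begin{aligned}
\bigl(f^{-1}M(z)\bigr)_{ab}&=O(z^{\lambda_b-\lambda_a})&&(a<b),\\
\bigl(a_j^{-1}M(p_j)\bigr)_{ab}&=0&&(a<b,\ w_j(a)>w_j(b),\ j=1,2,3),
\end{aligned}\tag{1.2}$$
*in which the $y_j$ are nonzero and the $x_j$ are distinct from each other and from $p_1,p_2,p_3$.*

The ingredients of the proofs are standard. Spaces of based maps and their pole–residue coordinates come from [FKMM]. The passage between rational curves and the affine Grassmannian underlies Peterson's isomorphism, proved in [LS], and Theorem A is close to that circle of ideas. Rational matrix functions have long been used in quantum Schubert calculus on Grassmannians; see [So]. We have not found the coset formulation or the system (1.2) in the literature.

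Section 2 collects the facts we use. In Section 3 we match approximants with rational curves. In Section 4 we prove the general position statement and Theorem A. Section 5 treats type C. The appendix proves a partial fraction lemma.

## 2. Preliminary

Let $o=B^-\in X$. The map $u\mapsto uo$ identifies $U$ with the big cell. We have
$$H_wo=w^{-1}Bwo,$$
so $H_wo$ is a $T$-stable translate of the Schubert cell of codimension $\ell(w)$.

Let $v_i$ be a lowest weight vector, of weight $-\omega_i$, in the dual of the $i$-th fundamental representation. A map $E:\mathbb P^1\to X$ can be written as $E=\gamma o$ with $\gamma\in G(\mathbb C(z))$. Its degree $\sum d_i\alpha_i^\vee$ is given by
$$d_i=-\sum_{p\in\mathbb P^1}\operatorname{ord}_p(\gamma v_i).\tag{2.1}$$

We use the following three facts.

**(F1)** Suppose that $\sum\ell(w_j)=N+2|d|$. For general $(\gamma_1,\dots,\gamma_4)\in G^4$, exactly $\langle\sigma_{w_1},\sigma_{w_2},\sigma_{w_3}\rangle_d$ maps $E$ of degree $d$ satisfy $E(p_j)\in\gamma_jH_{w_j}o$ for $j=1,2,3$. All of them satisfy $E(\infty)\in\gamma_4Uo$. The first assertion is the enumerativity of Gromov–Witten invariants [FP], together with Kleiman's theorem [K]. The second holds because there are finitely many such $E$.

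**(F2)** The variety $Z^m$ of maps of degree $m$ with $E(\infty)=o$ is irreducible of dimension $2|m|$ [FKMM]. We identify its points with the elements $u\in U(\mathbb C(z))$ of degree $m$ with $u(\infty)=1$.

**(F3)** Let $K=\mathbb C((t))$. In the affine Grassmannian $G(K)/G(\mathcal O)$, the $G[z]$-orbit of the base point is open, and $G[z]$ maps onto it as a principal $G$-bundle. For dominant $\lambda$ in the coroot lattice, the $U(\mathcal O)$-orbit of $t^\lambda$ is dense in its $G(\mathcal O)$-orbit, whose closure contains the base point. See [Ku, MV].

Put $J=U_1/U_\lambda$. Induction on the height of roots shows that $J$ is an affine space of dimension
$$\sum_{\alpha>0}\bigl(\langle\alpha,\lambda\rangle-1\bigr)=2|\lambda|-N .$$

**Lemma 2.1.** *For all $fU_\lambda$ in a dense open subset $J^\circ\subset J$, there is a factorization*
$$ft^\lambda=gh,\qquad g\in G[z],\quad h\in G(\mathcal O).\tag{2.2}$$

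*Proof.* By (F3), the open $G[z]$-orbit meets the $U(\mathcal O)$-orbit of $t^\lambda$. We have $U(\mathcal O)=U\cdot U_1$, and $U\subset G[z]$ preserves the open orbit. So the open orbit meets the $U_1$-orbit of $t^\lambda$, which is $J$. ∎

The pairs $(fU_\lambda,g)$ satisfying (2.2) form a principal $G$-bundle $\mathcal T$ over $J^\circ$. In particular $\mathcal T$ is smooth and irreducible. Changing $f$ within its coset multiplies $h$ on the right by an element of $U(\mathcal O)$. Hence $h(0)B$ depends only on the point of $\mathcal T$, where $h(0)$ denotes the value at $t=0$.

## 3. Approximants and rational curves

**Proposition 3.1.** *Fix a factorization (2.2). The assignment $u\mapsto E=g^{-1}uo$ is a bijection between the following sets:*

1. *the elements $u\in U(\mathbb C(z))$ of degree $d+\lambda$ that approximate $f$ to order $\lambda$;*
2. *the maps $E:\mathbb P^1\to X$ of degree $d$ with $E(\infty)\in h(0)Uo$.*

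*Moreover, $u$ is regular at $p_j$ with $u(p_j)\in a_jH_{w_j}$ if and only if $E(p_j)\in g(p_j)^{-1}a_jH_{w_j}o$.*

*Proof.* For $u\in U(\mathbb C(z))$, put $u'=t^{-\lambda}f^{-1}ut^\lambda\in U(K)$. By (2.2),
$$g^{-1}u=h\,u'\,t^{-\lambda}.\tag{3.1}$$
Thus $E=hu'o$ near $\infty$. It follows that $E(\infty)\in h(0)Uo$ exactly when $u'\in U(\mathcal O)$, that is, when $u\in fU_\lambda$.

Conversely, suppose that $E(\infty)\in h(0)Uo$. Then $h^{-1}E\in U(\mathcal O)o$, so
$$gE=ft^\lambda h^{-1}E\in U(K)o .$$
The generic point of the curve $gE$ therefore lies in the big cell. Hence $gE=uo$ for a unique $u\in U(\mathbb C(z))$.

We compare degrees using (2.1). Since $g\in G[z]$, the vectors $uv_i$ and $g^{-1}uv_i$ have the same order at every finite point. At $\infty$, the vector $uv_i$ has order $0$, because $u\in U_1$. By (3.1),
$$g^{-1}uv_i=t^{\langle\omega_i,\lambda\rangle}hu'v_i$$
has order $\langle\omega_i,\lambda\rangle$. Hence $\deg E=\deg u-\lambda$.

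Finally, $a_jH_{w_j}o$ is contained in the big cell. The curve $uo$ passes through it at $p_j$ exactly when $u$ is regular there with value in $a_jH_{w_j}$. This proves the last assertion. ∎

## 4. General position

**Proposition 4.1.** *If $\langle\alpha_i,\lambda\rangle\ge3$ for all $i$, then the following map is dominant:*
$$\Theta:\mathcal T\to(G/B)^4,\qquad (fU_\lambda,g)\mapsto\bigl(g(p_1)^{-1}B,\ g(p_2)^{-1}B,\ g(p_3)^{-1}B,\ h(0)B\bigr).$$

*Proof.* We show that the differential is surjective at any point. Let $\mathfrak g,\mathfrak b,\mathfrak u,\mathfrak t$ be the Lie algebras of $G,B,U,T$, and put
$$\Lambda=\operatorname{Ad}(ft^\lambda)\,\mathfrak g(\mathcal O)\subset\mathfrak g(K).$$

Suppose that $\eta\in\mathfrak g[z]$ and $\varphi\in t\,\mathfrak u(\mathcal O)$ satisfy $\eta-\varphi\in\Lambda$. Put
$$\psi=\operatorname{Ad}(ft^\lambda)^{-1}(\varphi-\eta)\in\mathfrak g(\mathcal O).$$
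Over the dual numbers we have
$$(1+\epsilon\varphi)ft^\lambda=(1+\epsilon\eta)g\cdot h(1+\epsilon\psi).$$
So $(\eta,\varphi)$ defines a tangent vector to $\mathcal T$. Identify each of the four tangent spaces of $G/B$ with $\mathfrak g/\mathfrak b$ by left translation. The image of this tangent vector is then
$$\bigl(-\eta(p_1),\,-\eta(p_2),\,-\eta(p_3),\,\psi(0)\bigr)\bmod\mathfrak b.\tag{4.1}$$

Let $\mathcal Q$ be the vector bundle on $\mathbb P^1$ with sections $(\mathfrak g/\mathfrak b)[z]$ over $\mathbb A^1$, whose lattice at $\infty$ is the image of $\Lambda$ in $(\mathfrak g/\mathfrak b)(K)$. The class $\bar\eta$ of $\eta$ is a global section of $\mathcal Q$. Since $\varphi\in\mathfrak b(K)$, the vector (4.1) consists, up to sign, of the values of $\bar\eta$ at $p_1,p_2,p_3,\infty$.

Filter $\mathfrak g/\mathfrak b$ by $B$-submodules with one-dimensional quotients. The quotients have weights $-\alpha$ for $\alpha>0$, and $f$ acts trivially on them. Thus $\mathcal Q$ is filtered by line bundles of degrees $\langle\alpha,\lambda\rangle\ge3$. Therefore
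$$H^1\bigl(\mathcal Q(-p_1-p_2-p_3-\infty)\bigr)=0,$$
and a section of $\mathcal Q$ can take any prescribed values at these four points.

It remains to show that every section $\bar\eta$ comes from a pair $(\eta,\varphi)$. Choose a lift $\eta_0\in\mathfrak g[z]$. By the definition of $\mathcal Q$, there is $\xi\in\Lambda$ with $\eta_0-\xi\in\mathfrak b(K)$. For $x\in\mathfrak t(\mathcal O)$ we have $\operatorname{Ad}(f)x-x\in t\,\mathfrak u(\mathcal O)$. Hence
$$\mathfrak b(K)=\mathfrak b[z]+t\,\mathfrak u(\mathcal O)+\operatorname{Ad}(f)\,\mathfrak t(\mathcal O),$$
and the last summand lies in $\Lambda$. Write $\eta_0-\xi=\beta+\varphi+\tau$ according to this sum. Then $\eta=\eta_0-\beta$ lifts $\bar\eta$, and $\eta-\varphi=\xi+\tau\in\Lambda$. ∎

**Theorem 4.2.** *Under the hypotheses of Theorem A, the general fiber of the rational map*
$$\Psi:Z^{d+\lambda}\dashrightarrow J\times\prod_{j=1}^3U/H_{w_j},\qquad u\mapsto\bigl(uU_\lambda,\ u(p_1)H_{w_1},\ u(p_2)H_{w_2},\ u(p_3)H_{w_3}\bigr),$$
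*has exactly $\langle\sigma_{w_1},\sigma_{w_2},\sigma_{w_3}\rangle_d$ points. Here $\Psi$ is taken on the open set where $u$ is regular at $p_1,p_2,p_3$.*

*Proof.* Consider the map $\mathcal T\times U^3\times T^3\times B\to G^4$ given by
$$\gamma_j=g(p_j)^{-1}a_js_j\quad(j=1,2,3),\qquad\gamma_4=h(0)b,$$
where $a_j\in U$, $s_j\in T$ and $b\in B$. To define $h(0)$ we use the polynomial representatives $f$ of the points of $J$. Since $B=UT$, this map is dominant by Proposition 4.1. So the conclusion of (F1) holds on a dense open subset of its source.

The cells $H_{w_j}o$ are $T$-stable and $Uo$ is $B$-stable. Hence that conclusion does not depend on $s_j$ or $b$. It does not depend on the choice of $g$ either, since another choice translates all four $\gamma_j$ by one element of $G$. It therefore holds for general $fU_\lambda$ and general $a_j$.

For such data, Proposition 3.1 identifies the curves counted in (F1) with the points of the fiber of $\Psi$. ∎

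The source and target of $\Psi$ have the same dimension, since
$$2|d|+2|\lambda|=(2|\lambda|-N)+\sum_j\ell(w_j).\tag{4.2}$$
So the invariant is the degree of $\Psi$. In particular, a general constrained approximation problem is solvable exactly when the invariant is nonzero.

**Example 4.3.** Let $G=SL_2$, $\lambda=l\alpha^\vee$ with $l\ge2$, and $d=\alpha^\vee$. Take all $w_j$ to be the simple reflection, so that $H_{w_j}$ is trivial. We seek a function
$$u(z)=\sum_{j=1}^{l+1}\frac{y_j}{z-x_j}$$
with prescribed coefficients of $z^{-1},\dots,z^{-(2l-1)}$ and three prescribed values. This is a classical multipoint Padé problem. Its unique solution corresponds to $\langle\mathrm{pt},\mathrm{pt},\mathrm{pt}\rangle_1=1$.

## 5. Moment equations in type C

Realize $Sp_{2n}$ with an antidiagonal form, so that $U$ is upper unitriangular. We take the simple root vectors to be
$$e_i=\sum_{r:\ \kappa(r)=i}\varepsilon_rE_{r,r+1}\qquad(1\le i\le n).$$
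They satisfy $e_i^2=0$. For $j\in I$, we write $e_{(j)}$ for the root vector of the color of $j$.

**Theorem 5.1.** *Let $\Omega$ be the set of $(x,y)$ with distinct $x_j$ and nonzero $y_j$. Formula (1.1) defines a dominant morphism $\Omega\to Z^m$. Its nonempty fibers are the free orbits of $S_{m_1}\times\dots\times S_{m_n}$.*

*Proof.* By Lemma 6.1 there is a unique $u\in U(\mathbb C(z))$ that is regular away from the $x_j$, satisfies $u(\infty)=1$, and has the form
$$u(z)=r_j(z)\Bigl(1+\frac{y_je_{(j)}}{z-x_j}\Bigr)\tag{5.1}$$
near each $x_j$, with $r_j$ regular and $U$-valued.

The vector $e_{(j)}v_i$ is nonzero exactly when $j$ has color $i$, and $e_{(j)}^2v_i=0$. So $uv_i$ has a simple pole at each $x_j$ of color $i$ and has order zero elsewhere. By (2.1), $u$ has degree $m$.

By (5.1), the matrix $u$ has only simple poles. Thus
$$u=1+\sum_j\frac{A_j}{z-x_j},\qquad A_j=y_j\,r_j(x_j)\,e_{(j)} .$$
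The constant term of $u$ at $x_j$ is $r_j(x_j)+y_jr_j'(x_j)e_{(j)}$. Multiplying it on the right by $y_je_{(j)}$ and using $e_{(j)}^2=0$, we obtain
$$A_j=y_j\Bigl(1+\sum_{l\ne j}\frac{A_l}{x_j-x_l}\Bigr)e_{(j)} .$$
We substitute this identity into itself repeatedly. The process terminates because the $e_i$ are strictly upper triangular. Reading off the $(a,b)$ entry gives (1.1). The restriction $l\ne j$ is automatic there, since $\kappa(r)\ne\kappa(r+1)$.

For $i\le n$, the entry
$$M_{i,i+1}(z)=\sum_{j\text{ of color }i}\frac{y_j}{z-x_j}$$
determines the pairs $(x_j,y_j)$ of color $i$ up to order. This describes the fibers. Since $\dim\Omega=2|m|$, dominance follows from (F2). ∎

**Theorem 5.2.** *With the notation of Theorem C, the system (1.2) has exactly $m_1!\cdots m_n!\,c_{u,v}^w$ solutions in $\Omega$ with no $x_j$ equal to $p_1$, $p_2$ or $p_3$.*

*Proof.* The polynomials $\mathfrak C_w$ represent the classes $\sigma_w$ [BH]. Hence
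$$c_{u,v}^w=\langle\sigma_u,\sigma_v,\sigma_{w_0w}\rangle_0 .$$
The chosen $\lambda$ pairs to $3$ with each short simple root and to $4$ with the long one. Also $\langle\omega_i,\lambda\rangle=m_i$. So Theorem 4.2 applies with $d=0$.

An element of $U(K)$ lies in $U_\lambda$ exactly when its $(a,b)$ entry lies in $t^{\lambda_a-\lambda_b}\mathcal O$ for all $a<b$. An element of $U$ lies in $H_{w_j}$ exactly when its $(a,b)$ entry vanishes whenever $a<b$ and $w_j(a)>w_j(b)$. Thus (1.2) says that $M$ lies in the given fiber of $\Psi$.

By Theorem 5.1, the image of $\Omega$ contains a dense open subset of $Z^m$. The complement of that subset has smaller dimension than the target of $\Psi$, by (4.2). It therefore misses the general fiber. Each point of that fiber has $m_1!\cdots m_n!$ preimages in $\Omega$, and the count follows. ∎

The same proof gives all quantum structure constants of type C, with $m_i$ replaced by $m_i+d_i$.

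**Remark 5.3.** Suppose that $w_j$ is Lagrangian, so that $\mathfrak C_{w_j}$ is a Schur $Q$-function $Q_\mu$. Write $M=\begin{pmatrix}M_{11}&M_{12}\\0&M_{22}\end{pmatrix}$ in $n\times n$ blocks. The matrix $M_{12}M_{22}^{-1}$ becomes symmetric after its columns are reversed, and its independent entries are indexed by the roots of the Siegel radical. The inversions of $w_j$ form a lower order ideal of these roots, which is the shifted diagram of $\mu$. The condition at $p_j$ then simply prescribes the entries of this matrix on that diagram.

## 6. Appendix: Partial fractions in a unipotent group

**Lemma 6.1.** *Let $x_1,\dots,x_s\in\mathbb C$ be distinct, and let $\gamma_j\in U\bigl(\mathbb C((z-x_j))\bigr)$. There is a unique $u\in U(\mathbb C(z))$ such that $u$ is regular away from the $x_j$, $u(\infty)=1$, and $u\gamma_j^{-1}$ is regular at $x_j$ for every $j$.*

*Proof.* We prove the statement for every unipotent group, by induction on the dimension. For $\mathbb G_a$ it is the partial fraction expansion.

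In general, choose a central subgroup $C\cong\mathbb G_a$. The quotient map $U\to U/C$ has an algebraic section sending $1$ to $1$. Lift the solution for $U/C$ through this section to an element $\tilde u$. At each $x_j$ we can write $\tilde u\gamma_j^{-1}=r_j\zeta_j$, with $r_j$ regular and $\zeta_j$ a Laurent series with values in $C$. Choose a $C$-valued rational function $\zeta$ that has the same polar parts as the $\zeta_j$, has no other poles, and is trivial at $\infty$. Then $u=\tilde u\zeta^{-1}$ is a solution.

If $u_1$ and $u_2$ are two solutions, then $u_1u_2^{-1}$ is regular on all of $\mathbb P^1$. It is therefore constant, and equal to its value $1$ at $\infty$. ∎

## References

[AF] D. Anderson, W. Fulton, *Vexillary signed permutations revisited*, arXiv:1806.01230.

[BH] S. Billey, M. Haiman, *Schubert polynomials for the classical groups*, J. Amer. Math. Soc. 8 (1995).

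[BKT] A. Buch, A. Kresch, H. Tamvakis, *Quantum Pieri rules for isotropic Grassmannians*, Invent. Math. 178 (2009).

[BS] N. Bergeron, F. Sottile, *A Pieri-type formula for isotropic flag manifolds*, Trans. Amer. Math. Soc. 354 (2002).

[FKMM] M. Finkelberg, A. Kuznetsov, N. Markarian, I. Mirković, *A note on a symplectic structure on the space of G-monopoles*, Comm. Math. Phys. 201 (1999).

[FP] W. Fulton, R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62 (1997).

[HY] R. Hodges, H. Yin, *The weight of three flags*, arXiv:2612.45309.

[IMN] T. Ikeda, L. Mihalcea, H. Naruse, *Double Schubert polynomials for the classical groups*, Adv. Math. 226 (2011).

[K] S. Kleiman, *The transversality of a general translate*, Compositio Math. 28 (1974).

[Ku] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser, 2002.

[L] T. Lam, *A combinatorial rule for Schubert multiplication*, arXiv:2612.22673.

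[LS] T. Lam, M. Shimozono, *Quantum cohomology of G/P and homology of affine Grassmannian*, Acta Math. 204 (2010).

[M] T. Matsumura, *A tableau formula for vexillary Schubert polynomials in type C*, arXiv:1908.11531.

[MV] I. Mirković, K. Vilonen, *Geometric Langlands duality and representations of algebraic groups over commutative rings*, Ann. of Math. 166 (2007).

[So] F. Sottile, *Rational curves on Grassmannians: systems theory, reality, and transversality*, Contemp. Math. 276 (2001).

[ST] H. Spink, V. Tewari, *A nonnegative formula for Schubert structure constants*, arXiv:2612.18835.

[St] J. Stembridge, *Shifted tableaux and the projective representations of symmetric groups*, Adv. Math. 74 (1989).

[T] H. Tamvakis, *Tableau formulas for skew Schubert polynomials*, arXiv:2008.07034.
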